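# Positive entropy implies Banach scrambled sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every continuous map of a compact metric space with positive topological entropy has a Cantor syndetically scrambled set. In fact it has a perfect weakly mixing set whose iterates have diameter at most $\varepsilon$ outside a set of times of Banach density zero, for every $\varepsilon>0$. We obtain dense Mycielski Banach scrambled sets for maps with specification, exact maps, mixing coded shifts, and systems with a fully supported K-measure. We also show that the entropy hypothesis and the density conclusion are sharp.

## 1. Introduction

A *system* $(X,T)$ is a continuous self-map of a compact metric space $(X,d)$. The upper Banach density of $E\subset\mathbb Z_+$ is
$$d^*(E)=\limsup_{n\to\infty}\ \sup_{a\ge0}\frac{|E\cap[a,a+n)|}{n}.$$
A pair $(x,y)$ is *syndetically proximal* if $\{n:d(T^nx,T^ny)<\varepsilon\}$ has bounded gaps for every $\varepsilon>0$. It is *Banach proximal* if the complement of this set has $d^*=0$ for every $\varepsilon>0$. The second condition implies the first.

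A set with at least two points is *syndetically* (or *Banach*) *scrambled* if its pairs of distinct points are syndetically (or Banach) proximal and not asymptotic. We say *$\delta$-scrambled* if also $\limsup_n d(T^nx,T^ny)\ge\delta$ for all these pairs. A *Mycielski set* is a countable union of Cantor sets.

### Previous results

Such sets have been constructed in special classes of systems.

* Moothathu [Mo] found Cantor syndetically scrambled sets for interval maps of positive entropy (see also [LMO]).
* Moothathu and Oprocha [MO] found dense Mycielski syndetically $\delta$-scrambled sets for mixing synchronized subshifts, mixing topologically Anosov maps and transitive interval maps. For mixing coded shifts they assumed approximability from inside by mixing shifts of finite type. Epperlein, Kwietniak and Oprocha [EKO] showed that this assumption can fail.
* Li and Tu [LT] introduced Banach scrambled sets. They constructed them, among other cases, for full shifts, weakly mixing spacing shifts and Li–Yorke chaotic interval maps.

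For general systems, positive entropy gives Li–Yorke chaos [BGKM], weakly mixing sets [BH] and mean Li–Yorke chaos [D, HLY]. These theorems do not bound the gaps between the times of closeness, and a mean Li–Yorke pair is never Banach proximal.

Positive entropy also gives asymptotic pairs [BHR] and pairs at mean distance zero [OW, H]. For subshifts, the argument of Ornstein and Weiss even produces a non-diagonal Banach proximal pair (see [H, §3]), but that pair may be asymptotic. To my knowledge, it was not known whether positive entropy forces even one syndetically scrambled pair.

### New results

Call $C\subset X$ *uniformly Banach proximal* if
$$d^*\{n:\operatorname{diam}T^nC>\varepsilon\}=0\qquad\text{for every }\varepsilon>0.$$
For $z\in X^r$, let $L(z)$ be its $\omega$-limit set under $T\times\dots\times T$. Call $M\subset X$ *$C$-chaotic* if $L(x_1,\dots,x_r)\supset C^r$ for all $r\ge1$ and all distinct $x_1,\dots,x_r\in M$.

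**Theorem A.** *Let $\mu$ be an ergodic measure of $(X,T)$ with $h_\mu(T)\in(0,\infty]$. There is $\delta>0$ such that, for $\mu$-almost every $x$, there are a perfect set $C$ and a dense Mycielski subset $M$ of $C$ with $x\in M$ such that:*

1. *$C$ is uniformly Banach proximal;*
2. *$M$ is $C$-chaotic;*
3. *$M$ is Banach $\delta$-scrambled.*

*Hence, by the variational principle, every system of positive topological entropy has a Cantor Banach $\delta$-scrambled set for some $\delta>0$.*

By (2), $C$ is a weakly mixing set in the sense of [BH]. Also, any $r\ge2$ distinct points of $M$ are infinitely often simultaneously $\delta_r$-separated, with $\delta_r>0$ independent of the points.

**Theorem B.** *Suppose $X$ has more than one point and one of the following holds:*

* (a) *$T$ has an invariant measure of full support whose natural extension is a K-system;*
* (b) *$T$ has the specification property;*
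* (c) *$T$ is topologically exact;*
* (d) *$(X,T)$ is a mixing coded shift, one-sided or two-sided.*

*Then for every $\eta>0$ there are an $\eta$-dense perfect set $C$ and a Mycielski set $M$, dense in $X$, that is $C$-chaotic and Banach scrambled. In particular, there is a dense Mycielski Banach $\delta$-scrambled set for every $\delta<\operatorname{diam}X$.*

Case (b) includes mixing interval maps and all mixing maps with shadowing (see [KLO]). Thus expansivity is not needed for the existence of dense syndetically scrambled sets in the Anosov theorem of [MO]. Case (d) includes mixing synchronized shifts and settles the coded case left open in [MO].

Several of the sets in [MO] are also invariant under a power of $T$. That forces a periodic point, so it cannot hold in the generality of Theorems A and B, which both cover minimal systems.

**Theorem C (sharpness).**

1. *For an invertible ergodic system on a nonatomic standard probability space, the following are equivalent: it has positive entropy; every topological model has a Cantor Banach scrambled set; every topological model has a syndetically scrambled pair.*
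2. *Let $g:\mathbb N\to(0,\infty)$ satisfy $g(n)/n\to0$. There are a system of positive entropy and $\varepsilon>0$ with the following property. For every proximal non-asymptotic pair $(x,y)$ and infinitely many $n$, some interval of length $n$ in $\mathbb Z_+$ contains more than $g(n)$ times $t$ with $d(T^tx,T^ty)\ge\varepsilon$.*

So "Banach density zero" cannot be improved to any prescribed rate.

### Method

We reveal the orbit of a random point, with increasing precision, outside periodic sets of times whose densities tend to zero. Each step changes the conditional law of the point arbitrarily little. This preserves the recurrence of conditionally independent tuples in the limit.

A tower of factors revealing most coordinates appears in [OW], and the near independence of complementary periodic sets of times is used in [H]. Combining relative products with Mycielski's theorem goes back to [BGKM]. The passage from Cantor sets to dense sets adapts an idea of [MO].

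## 2. Preliminaries

We use Mycielski's theorem [My] in the following form. If $D$ is a perfect compact metric space and $R_r\subset D^r$ is a dense $G_\delta$ for each $r\ge1$, then $D$ has a dense Mycielski subset all of whose $r$-tuples of distinct points lie in $R_r$, for every $r$. Note that $\{z:L(z)\supset C^r\}$ is a $G_\delta$ set.

Fix a system $(X,T)$ and an ergodic measure $\mu$. Let $(\Omega,P,S)$ be the natural extension, realized on the inverse limit space, with projection $\pi:\Omega\to X$. All $\sigma$-algebras are taken modulo null sets. Partitions of $X$ are viewed as partitions of $\Omega$ via $\pi$.

For a finite partition $\alpha$ of $\Omega$ and $E\subset\mathbb Z$, put $\alpha^E=\bigvee_{n\in E}S^{-n}\alpha$. If $S^p\mathcal F=\mathcal F$, the relative entropy of $\alpha$ under $S^p$ is
$$h_p(\alpha|\mathcal F)=\lim_n\tfrac1nH(\alpha^{\{0,p,\dots,(n-1)p\}}|\mathcal F)=H(\alpha|\mathcal F\vee\alpha^{\{p,2p,\dots\}}).$$
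The relative Pinsker algebra $\Pi_p(\mathcal F)$ consists of the sets $B$ with $h_p(\{B,B^c\}|\mathcal F)=0$. It is an $S^p$-invariant $\sigma$-algebra containing $\mathcal F$. The following standard facts (see [G]) do not require ergodicity of $S^p$:
$$h_p(\alpha\vee\gamma|\mathcal F)=h_p(\gamma|\mathcal F)+h_p(\alpha|\mathcal F\vee\gamma^{p\mathbb Z}),\tag{1}$$
$$h_p(\alpha|\Pi_p(\mathcal F))=h_p(\alpha|\mathcal F),\tag{2}$$
$$\bigcap_n\big(\mathcal F\vee\alpha^{[n,\infty)}\big)\subset\Pi_p(\mathcal F).\tag{3}$$

Here (1) is Pinsker's formula, and (2) follows from it by letting $\gamma$ increase to $\Pi_p(\mathcal F)$. For (3), let $\beta=\alpha^{[0,p)}$ and let $\gamma$ be measurable with respect to the left side. Then $\gamma^{p\mathbb Z}\subset\mathcal F\vee\beta^{\{p,2p,\dots\}}$. Expanding $h_p(\beta\vee\gamma|\mathcal F)$ by (1) in both orders gives $h_p(\gamma|\mathcal F)=0$.

Call $\mathcal F$ *saturated with period $p$* if $S^p\mathcal F=\mathcal F=\Pi_p(\mathcal F)$. By (2), every $\Pi_p(\mathcal F)$ is saturated. In particular, the Pinsker algebra $\Pi$ of $S$ is saturated with period $1$. For saturated $\mathcal F$, (3) and reverse martingale convergence give
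$$H(\alpha|\mathcal F\vee\alpha^{[n,\infty)})\longrightarrow H(\alpha|\mathcal F).\tag{4}$$
Finally, for any $\mathcal F\subset\mathcal F'$, the inequalities of Pinsker and Jensen give
$$\mathbb E\sum_{A\in\alpha}|P(A|\mathcal F')-P(A|\mathcal F)|\le\sqrt{2\big(H(\alpha|\mathcal F)-H(\alpha|\mathcal F')\big)}.\tag{5}$$

Write $\nu^{\mathcal F}_\omega$ for the conditional law of $\pi$ given $\mathcal F$. It is a probability measure on $X$. If $\mathcal F\subset\mathcal F'$ and $V$ is Borel, then almost surely
$$\nu^{\mathcal F'}_\omega(V)>0\ \Longrightarrow\ \nu^{\mathcal F}_\omega(V)>0.\tag{6}$$
Put $C^\Pi_\omega=\operatorname{supp}\nu^\Pi_\omega$. For a finite partition $\alpha$ of $X$, put $\|\nu-\nu'\|_\alpha=\sum_{A\in\alpha}|\nu(A)-\nu'(A)|$.

## 3. Two lemmas

The first lemma says that a process can be revealed at most times while giving almost no information about the present.

**Lemma 1.** *Let $\mathcal F$ be saturated, let $\alpha,\xi$ be finite partitions, and let $k\ge2$ and $\varepsilon>0$. There are a periodic set $E\subset\mathbb Z$ of density $1/k$ and a saturated $\sigma$-algebra $\mathcal F'\supset\mathcal F\vee\xi^{\mathbb Z\setminus E}$ such that*
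$$H(\alpha|\mathcal F')\ge H(\alpha|\mathcal F)-\varepsilon.$$

*Proof.* We may assume that $\xi$ refines $\alpha$. Let $\mathcal F$ have period $p$, and put $a=H(\alpha|\mathcal F)$. By (4), choose $q\in p\mathbb N$ with $H(\alpha|\mathcal F\vee\alpha^{[q,\infty)})\ge a-\varepsilon/2$. The chain rule gives
$$H(\alpha^J|\mathcal F)\ge|J|(a-\varepsilon/2)\qquad\text{for all finite }J\subset q\mathbb Z.\tag{7}$$
By subadditivity, $H(\xi^{[0,\ell)}|\mathcal F)/\ell$ converges along $\ell\in p\mathbb N$ to its infimum $h$. Choose $\ell=mq$ so large that
$$e:=H(\xi^{[0,\ell)}|\mathcal F)-\ell h\le \frac{m\varepsilon}{2k}.$$

Put $p'=k\ell$ and $E_0=[0,\ell)+p'\mathbb Z$. Let $A_n=[0,np')\cap E_0$ and $B_n=[0,np')\setminus E_0$. These sets are unions of intervals $[i\ell,(i+1)\ell)$, with $nk$ intervals in total. So the conditional mutual information satisfies
$$\begin{aligned}I(\xi^{A_n};\xi^{B_n}|\mathcal F)&=H(\xi^{A_n}|\mathcal F)+H(\xi^{B_n}|\mathcal F)-H(\xi^{[0,np')}|\mathcal F)\\&\le nk(\ell h+e)-nk\ell h\ \le\ nm\varepsilon/2.\end{aligned}$$
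Since $\xi^{A_n}$ refines $\alpha^{A_n\cap q\mathbb Z}$, this and (7) give
$$H(\alpha^{A_n\cap q\mathbb Z}\,|\,\mathcal F\vee\xi^{B_n})\ge nm(a-\varepsilon).\tag{8}$$

Let $\beta=\alpha^{\{0,q,\dots,(m-1)q\}}$ and $\gamma=\xi^{[\ell,p')}$, and set
$$\mathcal G=\mathcal F\vee\gamma^{p'\mathbb Z}=\mathcal F\vee\xi^{\mathbb Z\setminus E_0},\qquad \mathcal G'=\Pi_{p'}(\mathcal G).$$
Divide (8) by $n$ and let $n\to\infty$. By (1),
$$h_{p'}(\beta|\mathcal G)=h_{p'}(\beta\vee\gamma|\mathcal F)-h_{p'}(\gamma|\mathcal F)\ge m(a-\varepsilon).$$
By (2),
$$\sum_{i=0}^{m-1}H(S^{-iq}\alpha|\mathcal G')\ge H(\beta|\mathcal G')\ge h_{p'}(\beta|\mathcal G')\ge m(a-\varepsilon).$$
Hence $H(S^{-t}\alpha|\mathcal G')\ge a-\varepsilon$ for some $t\in q\mathbb Z$. Take $\mathcal F'=S^t\mathcal G'$ and $E=E_0-t$. Then $\mathcal F'$ is saturated with period $p'$, contains $S^t\mathcal G=\mathcal F\vee\xi^{\mathbb Z\setminus E}$, and satisfies $H(\alpha|\mathcal F')\ge a-\varepsilon$. ∎

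A *box* is a product $W=V_1\times\dots\times V_r$ of open subsets of $X$. Put
$$Y(W,\mathcal F)=\{\omega:\nu^{\mathcal F}_\omega(V_i)>0\text{ for all }i\}.$$

**Lemma 2.** *Let $\mathcal F$ be saturated and let $W\subset X^r$ be a box. For almost every $\omega\in Y(W,\mathcal F)$, the orbit of $(\nu_\omega^{\mathcal F})^{\otimes r}$-almost every tuple visits $W$ infinitely often.*

*Proof.* Let $\mathcal F$ have period $p$, and let $P=\int P_\omega\,dP$ be the disintegration over $\mathcal F$. The measure $\lambda=\int P_\omega^{\otimes r}dP$ is invariant under $R=S^p\times\dots\times S^p$.

Put $B_i=\pi^{-1}V_i$. Apply (4) and (5) to the partition $\alpha$ generated by these sets. Since $S^{-np}B_i$ is $\alpha^{[np,\infty)}$-measurable, we get
$$P(B_i\cap S^{-np}B_i|\mathcal F)-P(B_i|\mathcal F)\,P(S^{-np}B_i|\mathcal F)\to0\quad\text{in }L^1.$$
Let $f$ be the indicator of $B_1\times\dots\times B_r$. Let $u=\prod_iP(B_i|\mathcal F)$, regarded as a function of the first coordinate of $\Omega^r$. Then
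$$\int(f-u)\cdot(f-u)\circ R^n\,d\lambda=\mathbb E\Big[\prod_iP(B_i\cap S^{-np}B_i|\mathcal F)-\prod_iP(B_i|\mathcal F)P(S^{-np}B_i|\mathcal F)\Big],$$
and this tends to $0$. By the mean ergodic theorem, $f$ and $u$ have the same conditional expectation on the $R$-invariant sets. As $u\ge0$, this expectation is positive almost everywhere on $\{u>0\}$. Birkhoff's theorem, applied to $f$, finishes the proof. ∎

## 4. The construction

Call a probability measure $\nu$ on $X$, with support $C$, *good* if:

* $C$ is uniformly Banach proximal, and
* for every $r\ge1$, we have $L(z)\supset C^r$ for $\nu^{\otimes r}$-almost every $z$.

If a good measure has an atom $x$, then $C^2\subset L(x,x)$, so $C$ is a single point. Thus a good measure that is not a point mass is nonatomic and has perfect support.

**Proposition 3.** *For every finite Borel partition $\alpha_0$ of $X$ and every $\eta>0$, there is $\mathcal F\supset\Pi$ such that $\nu^{\mathcal F}_\omega$ is almost surely good and $\mathbb E\|\nu^{\mathcal F}-\nu^\Pi\|_{\alpha_0}\le\eta$.*

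*Proof.* Let $W_j\subset X^{r_j}$, $j\ge1$, enumerate all boxes, of all dimensions, with sides in a fixed countable base. Choose finite Borel partitions $\xi_k$ of $X$ whose atoms have diameter at most $1/k$. We construct saturated $\sigma$-algebras $\Pi=\mathcal F_0\subset\mathcal F_1\subset\cdots$ and increasing finite partitions $\alpha_k$ of $X$. Write $\nu^k=\nu^{\mathcal F_k}$.

Suppose $\mathcal F_{k-1}$ and $\alpha_{k-1}$ are given. By Lemma 2, we can choose $N_k\ge k$ so large that the sets
$$Z_{j,k}=\{z\in X^{r_j}:\text{the orbit of }z\text{ is outside }W_j\text{ at all times in }[k,N_k]\}$$
satisfy
$$\int_{Y(W_j,\mathcal F_{k-1})}(\nu^{k-1}_\omega)^{\otimes r_j}(Z_{j,k})\,dP\le2^{-k}\qquad(j\le k).\tag{9}$$
Let $\alpha_k$ be generated by $\alpha_{k-1}$ and the sets $T^{-n}V$, where $0\le n\le N_k$ and $V$ is a side of one of $W_1,\dots,W_k$.

Apply Lemma 1 to $\mathcal F_{k-1},\alpha_k,\xi_k$ with $\varepsilon=\eta^24^{-k}/2$. We obtain a periodic set $E_k$ of density $1/(k+1)$ and a saturated $\mathcal F_k\supset\mathcal F_{k-1}\vee\xi_k^{\mathbb Z\setminus E_k}$. By (5),
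$$\mathbb E\|\nu^k-\nu^{k-1}\|_{\alpha_k}\le\eta2^{-k}.$$

Put $\mathcal F=\bigvee_k\mathcal F_k$, $\nu=\nu^{\mathcal F}$ and $C_\omega=\operatorname{supp}\nu_\omega$. The partitions $\alpha_k$ increase, so martingale convergence gives
$$\mathbb E\|\nu-\nu^{k-1}\|_{\alpha_k}\le\sum_{l\ge k}\eta2^{-l}=\eta2^{1-k}.\tag{10}$$
The case $k=1$ gives the required approximation of $\nu^\Pi$.

*Uniform Banach proximality.* If $n\ge0$ and $n\notin E_k$, the partition $T^{-n}\xi_k$ is $\mathcal F$-measurable. So almost surely $\nu_\omega(T^{-n}A)=1$ for some atom $A$ of $\xi_k$, and then $T^nC_\omega\subset\overline A$. Hence, almost surely, for all $k$,
$$\{n\ge0:\operatorname{diam}T^nC_\omega>1/k\}\subset E_k.$$
For any $\varepsilon>0$, the set $\{n:\operatorname{diam}T^nC_\omega>\varepsilon\}$ therefore lies in $E_k$ for all large $k$. Since $E_k$ is periodic of density $1/(k+1)$, that set has upper Banach density zero.

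*Limit sets.* Fix $j$ and let $k\ge j$. The set $Z_{j,k}$ is a union of products of atoms of $\alpha_k$, so
$$\big|\nu_\omega^{\otimes r_j}(Z_{j,k})-(\nu_\omega^{k-1})^{\otimes r_j}(Z_{j,k})\big|\le r_j\|\nu_\omega-\nu_\omega^{k-1}\|_{\alpha_k}.$$
By (6), $Y(W_j,\mathcal F)\subset Y(W_j,\mathcal F_{k-1})$ up to a null set. Now (9) and (10) give
$$\int_{Y(W_j,\mathcal F)}\nu_\omega^{\otimes r_j}(Z_{j,k})\,dP\le2^{-k}+r_j\eta2^{1-k}\xrightarrow[k\to\infty]{}0.$$
A tuple that visits $W_j$ only finitely often belongs to $Z_{j,k}$ for all large $k$. By Fatou's lemma, such tuples form a $\nu_\omega^{\otimes r_j}$-null set for almost every $\omega\in Y(W_j,\mathcal F)$.

Finally, $\omega\in Y(W_j,\mathcal F)$ exactly when $W_j$ meets $C_\omega^{r_j}$. So for almost every $\omega$ and every $r$, almost every $r$-tuple visits infinitely often every basic box that meets $C_\omega^r$. Its limit set therefore contains $C^r_\omega$. ∎

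**Corollary 4.** *There are $\sigma$-algebras $\mathcal G_i\supset\Pi$, $i\ge1$, such that for almost every $\omega$ all the measures $\nu^{\mathcal G_i}_\omega$ are good, and their supports converge to $C^\Pi_\omega$ in the Hausdorff metric.*

*Proof.* Given $i$, cover $X$ by open sets $V_1,\dots,V_s$ of diameter less than $2^{-i}$. Choose $\theta>0$ with $\sum_lP(0<\nu^\Pi(V_l)<\theta)\le2^{-i}$. Let $\mathcal G_i$ be given by Proposition 3 for the partition generated by the $V_l$ and for $\eta=\theta2^{-i}$.

By Markov's inequality, outside an event of probability at most $2^{1-i}$, every $V_l$ that meets $C^\Pi_\omega$ has positive $\nu_\omega^{\mathcal G_i}$-measure. Also $\operatorname{supp}\nu_\omega^{\mathcal G_i}\subset C^\Pi_\omega$ almost surely, by (6). The Borel–Cantelli lemma completes the proof. ∎

## 5. Proof of Theorem A

If $C^\Pi_\omega$ were almost surely a point, then $\pi$ and all $\pi\circ S^n$, $n\in\mathbb Z$, would be $\Pi$-measurable. The entropy would then be zero. So there is $\delta>0$ with $P(\operatorname{diam}C_\omega^\Pi>\delta)>0$. Invariance of $\Pi$ gives $C^\Pi_{S\omega}=TC^\Pi_\omega$ almost surely. By ergodicity, for almost every $\omega$ there is $m\ge0$ with $\operatorname{diam}T^mC^\Pi_\omega>\delta$.

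By Corollary 4, for almost every $\omega$ there is then an $i$ such that $\nu=\nu^{\mathcal G_i}_\omega$ is good and its support $C$ satisfies $\operatorname{diam}T^mC>\delta$. In particular, $C$ is perfect and uniformly Banach proximal.

The conditional law of $x=\pi(\omega)$ given $\mathcal G_i$ is $\nu^{\mathcal G_i}_\omega$. By Fubini's theorem, after discarding a null set of $\omega$ for each $i$, we may assume that $x\in C$ and that
$$R_r=\{z\in C^r:L(x,z)\supset C^{r+1}\}$$
has full $\nu^{\otimes r}$-measure for every $r\ge1$. The points $x$ obtained in this way form a set of full $\mu$-measure.

Each $R_r$ is a dense $G_\delta$ in $C^r$. Mycielski's theorem gives a dense Mycielski set $M_0\subset C$ such that $M=M_0\cup\{x\}$ is $C$-chaotic. The set $M$ is again Mycielski, because the union of $\{x\}$ with Cantor subsets of $M_0$ that shrink to $x$ is a Cantor set.

For distinct $y,y'\in M$, the invariant set $L(y,y')$ contains $C^2$, and hence $(T^mC)^2$. So $\limsup_nd(T^ny,T^ny')>\delta$. The pair is Banach proximal since it lies in $C$. ∎

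## 6. Proof of Theorem B

We prove the conclusion under the following more general hypothesis.

**(H)** *Some power of $T$ has an ergodic measure for which $C^\Pi_\omega=X$ almost surely.*

In case (a), $\Pi$ is trivial and $\nu^\Pi_\omega=\mu$, so (H) holds.

### Step 1: (H) implies the conclusion

Limit sets for $T^p$ are contained in those for $T$. Banach proximality passes from $T^p$ to $T$ by uniform continuity. So we may assume that the power in (H) is $T$ itself. Let $\mu$ be the measure. It has positive entropy, because $\nu^\Pi_\omega$ is not a point mass.

We use [HLY, Lemma 3.1]: *for an ergodic measure of positive entropy of a homeomorphism of a compact metric space, the closure of the stable set of almost every point contains the support of that point's conditional measure over the Pinsker algebra.* Apply this to $(\Omega,S)$ and project by $\pi$. We get a Borel set $X_1$ with $\mu(X_1)=1$ such that, for each $x\in X_1$, the points asymptotic to $x$ are dense in $X$.

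Almost surely $\nu^{\mathcal G_i}_\omega(X_1)=1$ for all $i$. So Corollary 4 gives a nonatomic good measure $\nu$ with $\nu(X_1)=1$ and with $\eta$-dense support $C$.

Let $(U_j)$ be a countable base of nonempty open sets. The asymptotic relation is Borel. The Jankov–von Neumann selection theorem therefore gives $\nu$-measurable maps $\varphi_j:X_1\to U_j$ with $\varphi_j(x)$ asymptotic to $x$. By Lusin's theorem, there is a compact set $D\subset C\cap X_1$ with $\nu(D)>0$ on which all the $\varphi_j$ are continuous. Replace $D$ by the support of $\nu|_D$. Then $D$ is perfect, and $\{z\in D^r:L(z)\supset C^r\}$ is a dense $G_\delta$ in $D^r$ for each $r$.

Mycielski's theorem gives a $C$-chaotic Cantor set $K\subset D$. Choose disjoint Cantor sets $K_j\subset K$ and put
$$M=\bigcup_j\varphi_j(K_j).$$
Distinct points of $K$ are not asymptotic, so $\varphi_j$ is injective on $K_j$. Thus $M$ is a dense Mycielski set.

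Distinct points of $M$ are asymptotic to distinct points of $K\subset C$. Replacing points by asymptotic ones preserves both limit sets of tuples and Banach proximality. So $M$ is $C$-chaotic and Banach $\delta$-scrambled with $\delta=\operatorname{diam}C\ge\operatorname{diam}X-2\eta$.

### Step 2: a topological condition that implies (H)

Consider the following property of a system.

**(I)** *For every sequence of nonempty open sets $U_1,U_2,\dots$ there are integers $1\le N_1\le N_2\le\cdots$ with the following property. If finitely many "marks" $(n_a,j_a)\in\mathbb Z_+\times\mathbb N$ satisfy*
$$|n_a-n_b|\ge\max(N_{j_a},N_{j_b})\qquad(a\ne b),\tag{11}$$
*then $\bigcap_aT^{-n_a}U_{j_a}\neq\emptyset$.*

We call $n_a$ the time and $j_a$ the label of a mark.

**Lemma 5.** *If some power of $T$ satisfies (I), then (H) holds.*

*Proof.* We may assume that the power is $T$. Apply (I) to a base $(U_j)$. Let $\Sigma\subset\{0,1\}^{\mathbb Z_+\times\mathbb N}$ be the compact space of all sets of marks satisfying (11), with the time shift. The set
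$$Z=\{(s,x)\in\Sigma\times X:\ T^nx\in\overline{U_j}\text{ for all }(n,j)\in s\}$$
is compact and invariant. By (I) and compactness, it projects onto $\Sigma$.

Choose a strictly positive probability vector $(q_j)_{j\ge0}$ with $\sum_{j\ge1}q_jN_j<\infty$. Let $(b_n)_{n\in\mathbb Z}$ be independent with this law. Declare $(n,j)$ a mark if $b_n=j\ge1$ and there is no $m\ne n$ with $b_m\ge1$ and $|m-n|<\max(N_j,N_{b_m})$. These marks satisfy (11).

The probability that $(0,j)$ is a mark is $c_j=q_j\prod_{m\ne0}(1-u_m)$, where $u_m$ is the probability that the site $m$ violates the condition. We have $u_m\le1-q_0<1$ and
$$\sum_mu_m\le2\sum_{i\ge1}q_i\max(N_i,N_j)<\infty.$$
Hence $c_j>0$.

The marks at nonnegative times define an invariant measure $\kappa$ on $\Sigma$. Its natural extension is a factor of a Bernoulli shift, so it is a K-system. Lift $\kappa$ to an ergodic measure on $Z$, and let $\mu$ be the projection of the lift to $X$.

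In the natural extension of the lift, the mark process is independent of the Pinsker algebra $\Pi$ of $\mu$, because K-systems are disjoint from zero entropy systems [G]. A mark $(0,j)$ forces $x\in\overline{U_j}$. Therefore $\nu^\Pi_\omega(\overline{U_j})\ge c_j>0$ almost surely. Every nonempty open set contains some $\overline{U_j}$, so $C^\Pi_\omega=X$ almost surely. ∎

### Step 3: verification of (I) in cases (b), (c) and (d)

**(b)** Specification means that $T$ is onto and that for every $\varepsilon>0$ there is $N(\varepsilon)\ge1$ with the following property. Given finitely many points $x_i$ and finite intervals $I_i\subset\mathbb Z_+$ at mutual distances at least $N(\varepsilon)$, some $y$ satisfies $d(T^ny,T^nx_i)\le\varepsilon$ for all $i$ and all $n\in I_i$. No periodicity is required.

Choose balls $B(y_j,\rho_j)\subset U_j$ and numbers $\varepsilon_i>0$ with $\sum_{i\ge j}\varepsilon_i<\rho_j$ for all $j$. Take nondecreasing $N_j\ge N(\varepsilon_j)$. Given marks satisfying (11), we construct points $x_j$ with
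$$d(T^{n_a}x_j,y_{j_a})\le\varepsilon_{j_a}+\dots+\varepsilon_j\qquad\text{whenever }j_a\le j.$$

Start with any $x_0$. At step $j$, split the marks with labels less than $j$ into maximal groups not separated in time by a mark with label $j$. On the interval spanned by each group, prescribe the orbit of $x_{j-1}$. At the time of each mark with label $j$, prescribe the point $y_j$, which is possible since $T$ is onto.

By (11), these intervals and single times are at mutual distances at least $N_j$. Specification with precision $\varepsilon_j$ gives $x_j$. For $j=\max_aj_a$, the point $x_j$ lies in the required intersection.

**(c)** Choose nondecreasing $N_j$ with $T^nU_j=X$ for all $n\ge N_j$. Then take successive preimages, from the last mark back to time $0$.

**(d)** Here $X$ is the closure of the set of bi-infinite concatenations of words from a set $Q$, or its one-sided version. Let $p$ be the greatest common divisor of the lengths of these words. There is $c$ such that every multiple of $p$ that is at least $c$ is the length of a concatenation. We verify (I) for $T^p$.

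Each $U_j$ contains a cylinder given by a word $u_j$ starting at a coordinate $-t_j$, with $t_j\in p\mathbb Z_+$. As in [EKO], mixing gives an admissible word that contains $u_j$ at positions in all residue classes modulo $p$. This word occurs in a finite concatenation of words of $Q$. Hence some such concatenation has the form $v_j=w_ju_jw_j'$ with $p$ dividing $|w_j|$. Choose nondecreasing $N_j$ with
$$pN_j\ge c+2\max_{i\le j}(|v_i|+t_i).$$

For each mark $(n,j)$, place $v_j$ starting at coordinate $pn-t_j-|w_j|$. By (11), the placed words are disjoint, and the gaps between them are multiples of $p$ of size at least $c$. Fill the gaps and both ends with words of $Q$, and in the one-sided case discard the negative coordinates. The resulting point lies in $\bigcap_aT^{-pn_a}U_{j_a}$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

**(1)** By Theorem A, it suffices to give every zero entropy system a model without syndetically scrambled pairs. Weiss [W] proved that every ergodic system of zero entropy has a *doubly minimal* model. This is a minimal homeomorphism such that $(u,v)$ has a dense two-sided orbit in $X^2$ whenever $u$ and $v$ lie on different orbits. Here $X$ is infinite, because the measure is nonatomic.

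Suppose $(x,y)$ is not asymptotic. Then $L(x,y)$ is closed, is invariant in both time directions, and contains a pair $(u,v)$ with $u\ne v$. If $v=T^ku$, then $L(x,y)$ contains the graph of $T^k$, by minimality. Otherwise $L(x,y)=X^2$.

In both cases $L(x,y)$ contains the graph of some $T^k$ with $k\neq0$. This graph is a compact invariant set disjoint from the diagonal. The orbit of $(x,y)$ stays near it for arbitrarily long stretches of time, so $(x,y)$ is not syndetically proximal.

**(2)** Let $H_2$ be the binary entropy function in base $2$. Choose $t_k\in(0,1/2)$ with $\sum_kH_2(t_k)\le1/2$. Choose integers $1=\ell_0<\ell_1<\cdots$, each dividing the next, with $g(\ell_k)<t_k\ell_k$ for $k\ge1$.

Put $\mathcal W_0=\{0,1\}$. Let $\mathcal W_k$ be a maximal set of concatenations of $\ell_k/\ell_{k-1}$ words of $\mathcal W_{k-1}$ whose mutual Hamming distances exceed $t_k\ell_k$. A Hamming ball of radius $t_k\ell_k$ has at most $2^{H_2(t_k)\ell_k}$ elements. By maximality (the Gilbert–Varshamov argument),
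$$|\mathcal W_k|\ge|\mathcal W_{k-1}|^{\ell_k/\ell_{k-1}}\,2^{-H_2(t_k)\ell_k}.$$
By induction, $|\mathcal W_k|\ge2^{\ell_k/2}$. The subshifts of bi-infinite concatenations of words of $\mathcal W_k$ decrease with $k$ and have entropy at least $\frac12\log2$. The same bound therefore holds for their intersection $Y$.

Let $X$ consist of the pairs $(x,z)\in\{0,1\}^{\mathbb Z}\times\varprojlim\mathbb Z/\ell_k\mathbb Z$ such that $x_{[i,i+\ell_k)}\in\mathcal W_k$ whenever $i+z_k\equiv0\pmod{\ell_k}$. Put $T(x,z)=(\sigma x,z+1)$, where $\sigma$ is the shift. By compactness, $X$ projects onto $Y$, so it has positive entropy.

The two points of a proximal non-asymptotic pair have the same $z$, and their sequences differ at arbitrarily large positions. So for every $k$ they show different words of $\mathcal W_k$ on some interval of length $\ell_k$ in $\mathbb Z_+$. They differ at more than $t_k\ell_k>g(\ell_k)$ places of this interval. Take $\varepsilon$ to be the distance between the sets $\{x_0=0\}$ and $\{x_0=1\}$. ∎
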